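\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The pull-back theorem for the sheaf $\alpha_{X}^{\bullet}$:\\
a short proof of its optimal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\parag{Abstract} We construct the pull-back of Barlet's sheaf
$\alpha_{X}^{\bullet}$ by any holomorphic map between reduced complex spaces.
A form is treated as a function of tangent vectors, and its pull-back is the
mean of its limits along the local branches of the target. The composition law
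in the original statement is false in general. We prove it for every section
for which it can hold, in particular for all sections on a normal space. These
sections form a coherent sub-sheaf, the largest one for which the original
statement is true.

\parag{AMS classification} 32 C 15 - 32 C 20 - 32 S 45.

\parag{Key words} Locally bounded differential forms - Universal pull-back
property - Zariski tangent space - Nash transform.

\section*{Introduction}

How can a meromorphic form be pulled back by a map whose image lies in the
singular set? D. Barlet proposed an answer in [B.18] for the sections of his
sheaf $\alpha_{X}^{\bullet}$ of locally bounded forms. His main theorem
(section 3 of the preprint, theorem 4.1.1 of the published text) makes two
assertions. First, every holomorphic map $f : X \to Y$ of reduced complex spaces
induces a graded morphism
$\hat{f}^{*} : f^{*}\alpha_{Y}^{\bullet} \to \alpha_{X}^{\bullet}$ extending the
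pull-back of $\Omega_{Y}^{\bullet}/torsion$. Second, if $g : Y \to Z$ is another
such map, every section $\alpha$ of $\alpha_{Z}^{\bullet}$ satisfies
\begin{equation*}
\hat{f}^{*}(\hat{g}^{*}(\alpha)) = \widehat{g\circ f}^{*}(\alpha). \tag{1}
\end{equation*}

{\bf The second assertion is false, so the theorem cannot be proved as printed.}
A nodal cubic contradicts it, however the morphisms are defined (see 4.1). In
the erratum [B.20, section 1] Barlet withdraws the theorem. He keeps the case of
irreducible spaces and of maps whose image is not contained in the singular set,
which he proves by pulling back integral dependence equations.

Our main result is theorem \ref{main}. It gives the first assertion {\bf with no
restriction}, and it gives $(1)$ when $\alpha$ is ``single-valued'' along
$g\circ f$. This condition is automatic in the situation of the erratum. It is
also automatic, for arbitrary $X, Y, f$ and $g$, when $Z$ is normal or only
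locally irreducible; we know of no treatment of this case since the erratum. Two
further results show that this is the optimal form of the theorem:
\begin{itemize}
\item If a section satisfies $(1)$ for all $f$ and $g$, for some choice of
pull-backs, then it is single-valued along every map, and on it that choice
agrees with ours (proposition \ref{necessary}).
\item These sections form a coherent sub-sheaf of $\alpha_{X}^{\bullet}$ for
which both assertions hold on all reduced spaces (theorem \ref{universal}).
\end{itemize}

The idea is to regard $\alpha$ as a bounded function of tangent vectors and to
define $\hat{f}^{*}(\alpha)(v)$ by the limits of $\alpha$ at $df(v)$. No choice
enters this definition, so there are no desingularizations to compare.
Boundedness and formula $(1)$ both come from the continuity of differentials.
The existence of the limits is the only point which needs work, and it follows
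from the maximum principle. We use no currents, K\"ahler forms, integration on
fibres, families of cycles or integral dependence equations, and no result of
[B.18] or [B.20].

Several ingredients have earlier sources. In [B.18] one already finds the base
change of a desingularization, the constancy of coefficients on its compact
fibres, an average over their components and, for another purpose, the view of
forms as bounded functions on a linear space. Testing a form on all maps from
manifolds, with the help of generic local sections, is the method of
$h$-differential forms ([H-J.14], [J.14]). Our limit condition is close to the
definition of stratified forms in [S-V.10], and the adherence statement in
proposition \ref{limits} is a weak form of Whitney's condition (a) [W.65].
Functorial pull-backs of reflexive forms are known for klt, nearly smooth and
rational singularities ([Ke.13], [B-M.17], [K-S.21]). Pull-backs by arbitrary
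maps, without the composition law, are discussed in the introduction of [Ka.25].

The last section contains the counterexample, and a normal example showing that
the limits need not exist at other tangent vectors.

\section{Description of the sheaf $\alpha_{X}^{\bullet}$}

\parag{Conventions and Notations}
\begin{itemize}
\item Complex spaces are reduced, and $X_{\reg}$ is the smooth part of $X$. A
{\bf thin} set is a nowhere dense closed analytic subset. A property holds for
{\bf generic} $x \in X$ if it holds on a dense open subset of $X_{\reg}$. The
{\bf branches} of $X$ at $x$ are the irreducible components of the germ $(X,x)$.
\item $T^{p}_{x}X$ is the set of $p$-tuples of Zariski tangent vectors at $x$,
and $T^{p}X$ is the disjoint union of these sets; thus $T^{0}X = X$. A local
embedding of $X$ in $\C^{N}$ gives $T^{p}X$ the topology of a subset of
$\C^{N}\times(\C^{N})^{p}$. A holomorphic map $f : X \to Y$ extends locally to
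the ambient spaces, so
$$ df : T^{p}X \to T^{p}Y \quad \text{is continuous.} $$
In particular the topology does not depend on the embedding. We have
$d(g\circ f) = dg\circ df$.
\item A $p$-form on $X_{\reg}$ is viewed as a function on $T^{p}X_{\reg}$. A
section of $\Omega_{X}^{p}$ defines a continuous function on the whole of
$T^{p}X$. It is a torsion form when this function vanishes on $T^{p}X_{\reg}$.
\item For a desingularization $\tau : \tilde{X} \to X$, we denote by
$\tau^{**}(\Omega_{X}^{p})$ the $\mathcal{O}_{\tilde{X}}$-submodule of
$\Omega_{\tilde{X}}^{p}$ generated by the pull-backs of sections of
$\Omega_{X}^{p}$.
\end{itemize}

\parag{Classical results} We use Riemann's extension theorem, Grauert's direct
image theorem (only for coherence) and the following facts. For the first three
see [G-R.84] and [C.89].
\begin{enumerate}[(a)]
\item If $W$ is irreducible and $\pi : W \to X$ is proper and holomorphic, then
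$\pi(W)$ is analytic, of dimension the maximal rank of $d\pi$ on $W_{\reg}$
(Remmert).
\item The number of points in the fibres of a finite holomorphic map onto a
connected manifold is constant outside a thin set.
\item The normalization $\nu : X' \to X$ is finite, and $b \mapsto \nu(X',b)$ is
a bijection from $\nu^{-1}(x)$ onto the set of branches at $x$. A
desingularization factors as $\nu\circ\sigma$, where $\sigma$ is proper and
surjective with connected fibres (Zariski).
\item Locally, a space $X \subset \C^{N}$ has a desingularization
$\tau : \tilde{X} \to X$, isomorphic over $X_{\reg}$, with a holomorphic
sub-bundle $E \subset \tilde{X}\times\C^{N}$ such that $E_{w}$ is the tangent
space to $X$ at $\tau(w)$ whenever $\tau(w) \in X_{\reg}$. We call it a
{\bf Nash desingularization}. It is obtained by applying Hironaka's theorem
([H.64], [Bi-Mi.97]) to the closure of the graph of the Gauss map, which is
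analytic [W.65].
\end{enumerate}

\begin{defn}\label{alpha}
A section on $X$ of $\alpha_{X}^{p}$ is a holomorphic $p$-form $\alpha$ on
$X_{\reg}$ such that, locally on $X$ and for some desingularization $\tau$, the
form $\tau^{*}(\alpha)$ extends to a section $\tilde{\alpha}$ of
$\tau^{**}(\Omega_{X}^{p})$.
\end{defn}

This is condition $(A)$ of [B.18, section 2]. The sheaf $\alpha_{X}^{p}$ contains
$\Omega_{X}^{p}/torsion$ and is equal to it on $X_{\reg}$. For
$X \subset \C^{N}$ the condition says that, near each point of $\tilde{X}$, there
are holomorphic functions $a_{I}$ with
$\tilde{\alpha} = \sum_{\vert I\vert = p} a_{I}\,\tau^{*}(dz^{I})$. At the points
$w$ where $\tau$ is a local isomorphism onto an open set of $X_{\reg}$, this
reads
\begin{equation*}
\alpha(u) = \sum_{I} a_{I}(w)\,dz^{I}(u)
\qquad \forall u \in T^{p}_{\tau(w)}X . \tag{2}
\end{equation*}

The next lemma is a version of Barlet's characterization $(B)$.

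\begin{lemma}\label{bounded}
A holomorphic $p$-form $\alpha$ on $X_{\reg}$ is a section of $\alpha_{X}^{p}$ if
and only if each point of $T^{p}X$ has a neighbourhood $V$ such that $\alpha$ is
bounded on $V \cap T^{p}X_{\reg}$. In this case any Nash desingularization may be
used in definition \ref{alpha}.
\end{lemma}

\parag{Proof} By multilinearity, the condition means that
$\vert\alpha(u)\vert \leq C\,\|u_{1}\|\cdots\|u_{p}\|$ locally on $X$. For a
section of $\alpha_{X}^{p}$, formula $(2)$ and the properness of $\tau$ give this
estimate over a dense subset of $X_{\reg}$, hence over $X_{\reg}$.

Conversely, let $\tau$ be a Nash desingularization. Over $X_{\reg}$ the form
$\alpha$ is a holomorphic section of $\Lambda^{p}E^{*}$. By the estimate and
Riemann's theorem it extends to $\tilde{X}$. The $dz^{I}$ generate
$\Lambda^{p}E^{*}$, so we obtain $(2)$. $\hfill\blacksquare$\\

Thus $\alpha_{X}^{p} = \tau_{*}\tau^{**}(\Omega_{X}^{p})$ for a Nash
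desingularization, and this sheaf is coherent.

\parag{Remark} The lemma already proves the theorem of the erratum. If
$f^{-1}(Y_{\reg})$ is dense in $X$, the form $\alpha\circ df$ is defined outside
a thin set and locally bounded, so it is a section of $\alpha_{X}^{p}$; formula
$(1)$ is then the chain rule. What follows is needed only for maps into the
singular set.

\section{Pull-back for $\alpha_{X}^{\bullet}$ by an arbitrary map}

\begin{defn}\label{single}
Let $f : X \to Y$ be holomorphic. A section $\alpha$ of $\alpha_{Y}^{p}$ is
{\bf single-valued along $f$} if, for generic $x \in X$ and all
$v \in T^{p}_{x}X$, the number $\alpha(u)$ has a limit when
$u \in T^{p}Y_{\reg}$ tends to $df(v)$.
\end{defn}

We shall see that $df(v)$ is always adherent to $T^{p}Y_{\reg}$ for generic $x$.

\begin{thm}\label{main}
To every holomorphic map $f : X \to Y$ between reduced complex spaces is attached
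a canonical graded $\mathcal{O}_{X}$-linear morphism
$$ \hat{f}^{*} : f^{*}\alpha_{Y}^{\bullet} \to \alpha_{X}^{\bullet} $$
with the following properties.
\begin{enumerate}[i)]
\item It extends the usual pull-back of $\Omega_{Y}^{\bullet}/torsion$, and it is
the identity when $f$ is the identity.
\item Let $g : Y \to Z$ be holomorphic and let $\alpha$ be a section of
$\alpha_{Z}^{p}$ which is single-valued along $g\circ f$. Then
$\hat{g}^{*}(\alpha)$ is single-valued along $f$, and $(1)$ holds.
\item If $Z$ has only one branch at $g(f(x))$ for generic $x \in X$, then $(1)$
holds for all sections of $\alpha_{Z}^{\bullet}$. This is the case for all $f$
and $g$ when $Z$ is locally irreducible, for instance normal.
\end{enumerate}
\end{thm}

\parag{Preliminaries} We need a standard fact on local sections.

\begin{lemma}\label{sections}
Let $\pi : W \to X$ be a proper holomorphic map from a finite dimensional complex
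space to a connected manifold. There is a thin set $A$ in $X$, contained in
$\pi(W)$, such that a local holomorphic section of $\pi$ passes through every
point of $W \setminus \pi^{-1}(A)$.
\end{lemma}

\parag{Proof} We use induction on $\dim W$, starting from the empty space. The
images of the irreducible components of $W$ form a locally finite family, so we
may assume that $W$ is irreducible. If $\pi(W) \neq X$, take $A := \pi(W)$.
Otherwise let $W_{1}$ be the analytic set of points where $W$ is singular or
$\pi$ is not a submersion. By (a) we have $W_{1} \neq W$, so
$\dim W_{1} < \dim W$. A local section passes through each point of
$W \setminus W_{1}$, and we take the set $A$ given by the induction hypothesis
for $W_{1}$. $\hfill\blacksquare$\\

The pull-back is constructed in the next proposition.

\begin{prop}\label{limits}
Let $f : X \to Y$ be holomorphic and let $\alpha$ be a section on $Y$ of
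$\alpha_{Y}^{p}$. For generic $x \in X$, let $B_{1}, \dots, B_{k}$ be the
branches of $Y$ at $f(x)$. Then for all $v \in T^{p}_{x}X$ and all $i$, the point
$df(v)$ is adherent to $T^{p}(B_{i}\cap Y_{\reg})$ and the limit
$$ \ell_{i}(v) :=
\lim_{\substack{u \to df(v) \\ u \in T^{p}(B_{i}\cap Y_{\reg})}} \alpha(u) $$
exists. There is a unique section $\hat{f}^{*}(\alpha)$ of $\alpha_{X}^{p}$ such
that, for generic $x$,
\begin{equation*}
\hat{f}^{*}(\alpha)(v) = \frac{1}{k}\sum_{i=1}^{k} \ell_{i}(v)
\qquad \forall v \in T^{p}_{x}X . \tag{3}
\end{equation*}
For any open set $V \subset T^{p}Y$ and any closed disc $D \subset \C$ we have
\begin{equation*}
\alpha\big(V \cap T^{p}Y_{\reg}\big) \subset D \quad \Longrightarrow \quad
\hat{f}^{*}(\alpha)\big((df)^{-1}(V) \cap T^{p}X_{\reg}\big) \subset D . \tag{4}
\end{equation*}
\end{prop}

\parag{Proof} It suffices to find a holomorphic form on $X_{\reg}$ satisfying
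$(3)$ and $(4)$. Indeed, $df$ is continuous on all of $T^{p}X$, so $(4)$ and
lemma \ref{bounded} show that such a form is a section of $\alpha_{X}^{p}$.
Formula $(3)$ involves no choice and determines the form on a dense set, so local
solutions are unique and glue. We may therefore assume that $X$ is a connected
manifold and that $Y \subset \C^{N}$ has a Nash desingularization
$\tau = \nu\circ\sigma : \tilde{Y} \to Y$.

A {\bf lift} is a holomorphic map $s$ from an open set of $X$ to $\tilde{Y}$ such
that $\tau\circ s = f$. Apply lemma \ref{sections} to
$X\times_{Y}\tilde{Y} \to X$ and (b) to $X\times_{Y}Y' \to X$, with reduced
structures. We obtain a thin set $A \subset X$ such that, for $x \notin A$,
\begin{itemize}
\item every point of $\tau^{-1}(f(x))$ is the value at $x$ of a lift;
\item the number $k$ of points of $\nu^{-1}(f(x))$ does not depend on $x$.
\end{itemize}
Fix $x \notin A$ and $v \in T^{p}_{x}X$. Let $b_{i} \in Y'$ correspond to the
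branch $B_{i}$. By (c), the fibre $F := \tau^{-1}(f(x))$ is the disjoint union of
the non-empty compact connected analytic sets $F_{i} := \sigma^{-1}(b_{i})$.

\parag{Step 1: the maximum principle} Let $w \in F$. Choose a lift $s$ with
$s(x) = w$, and write $\tilde{\alpha} = \sum_{I} a_{I}\,\tau^{*}(dz^{I})$ near
$w$. Since $\tau\circ s = f$,
\begin{equation*}
s^{*}(\tilde{\alpha})(v) = \sum_{I} a_{I}(w)\,dz^{I}(df(v)). \tag{5}
\end{equation*}
The left side does not depend on the choice of the $a_{I}$. The right side does
not depend on the choice of $s$, and is holomorphic in $w$. So $(5)$ defines a
holomorphic function on $F$. It is equal to a constant $c_{i}$ on each $F_{i}$.

\parag{Step 2: the limits} Take a lift with $s(x) \in F_{i}$, and approximate
$ds(v)$ in $T^{p}\tilde{Y}$ by tuples based in the dense set
$\tau^{-1}(Y_{\reg})$. Their images by $d\tau$ tend to $df(v)$ and eventually lie
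in $T^{p}(B_{i}\cap Y_{\reg})$. This proves the adherence.

Now let $u_{n} \in T^{p}(B_{i}\cap Y_{\reg})$ be any sequence tending to $df(v)$,
and let $\tau(w_{n})$ be the base point of $u_{n}$. Then
$\sigma(w_{n}) \to b_{i}$. As $\sigma$ is proper, each subsequence has a further
subsequence along which $w_{n}$ tends to some $w \in F_{i}$. Along it, $(2)$ gives
$$ \alpha(u_{n}) = \sum_{I} a_{I}(w_{n})\,dz^{I}(u_{n})
\ \longrightarrow \ \sum_{I} a_{I}(w)\,dz^{I}(df(v)) = c_{i}. $$
So $\ell_{i}(v)$ exists, and
\begin{equation*}
\ell_{i}(v) = s^{*}(\tilde{\alpha})(v)
\quad \text{for every lift $s$ with $\sigma(s(x)) = b_{i}$.} \tag{6}
\end{equation*}

\parag{Step 3: the mean} Choose lifts $s_{1}, \dots, s_{k}$ with
$\sigma(s_{i}(x)) = b_{i}$. For $x'$ near $x$ the $k$ points $\sigma(s_{i}(x'))$
remain distinct, so they exhaust $\nu^{-1}(f(x'))$. By $(6)$, the right side of
$(3)$ is equal near $x$ to $\frac{1}{k}\sum_{i} s_{i}^{*}(\tilde{\alpha})$. Hence
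it is a holomorphic $p$-form on $X \setminus A$.

Limits and means of points of $D$ belong to $D$, so this form satisfies $(4)$
over $X \setminus A$. In particular, by lemma \ref{bounded} applied to $\alpha$,
it is locally bounded near $A$. It extends to $X$ by Riemann's theorem, and $(4)$
persists by continuity. $\hfill\blacksquare$\\

Since the branches cover $Y$ near $f(x)$, the section $\alpha$ is single-valued
along $f$ exactly when $\ell_{1} = \dots = \ell_{k}$ for generic $x$. In that case
$\hat{f}^{*}(\alpha)(v)$ is the limit of $\alpha$ at $df(v)$.

\parag{Proof of theorem \ref{main}} Apply the proposition over each open subset
of $Y$. Formula $(3)$ is $\mathcal{O}_{Y}$-linear in $\alpha$ and commutes with
restrictions. So it defines a morphism $\alpha_{Y}^{p} \to f_{*}\alpha_{X}^{p}$
and, by adjunction, the morphism $\hat{f}^{*}$.

A section $\omega$ of $\Omega_{Y}^{p}$ is continuous on $T^{p}Y$, so all its
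limits $\ell_{i}(v)$ are equal to $\omega(df(v)) = f^{*}(\omega)(v)$. This shows
that torsion forms pull back to torsion forms, which is Ferrari's result [F.70],
and that $\hat{f}^{*}$ extends the induced pull-back. The case of the identity is
clear from $(3)$. This proves i).

For ii), put $h := g\circ f$. Take $x$ generic and $v \in T^{p}_{x}X$, and put
$c := \hat{h}^{*}(\alpha)(v)$. By hypothesis $\alpha$ tends to $c$ at $dh(v)$. So
for each $\varepsilon > 0$ there is an open neighbourhood $V$ of $dh(v)$ such that
$\vert\alpha - c\vert \leq \varepsilon$ on $V \cap T^{p}Z_{\reg}$. By $(4)$
applied to $g$,
$$ \vert \hat{g}^{*}(\alpha) - c \vert \leq \varepsilon
\quad \text{on} \quad (dg)^{-1}(V) \cap T^{p}Y_{\reg}. $$
As $(dg)^{-1}(V)$ is a neighbourhood of $df(v)$, the form $\hat{g}^{*}(\alpha)$
tends to $c$ at $df(v)$. Therefore it is single-valued along $f$, and
$\hat{f}^{*}(\hat{g}^{*}(\alpha))(v) = c$. The two sides of $(1)$ agree at generic
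points, so they are equal.

Under the hypothesis of iii) we have $k = 1$ in proposition \ref{limits} applied
to $h$. So every section is single-valued along $h$, and ii) applies.
$\hfill\blacksquare$

\section{Universal pull-back for $\check{\alpha}_{X}^{\bullet}$}

We now show that no other construction gives the composition law for more
sections.

\begin{defn}
For $U$ open in $X$, let $\check{\alpha}_{X}^{p}(U)$ be the set of sections on
$U$ of $\alpha_{X}^{p}$ which are single-valued along every holomorphic map with
values in $U$.
\end{defn}

The condition is local, and it defines an $\mathcal{O}_{X}$-submodule of
$\alpha_{X}^{p}$ containing $\Omega_{X}^{p}/torsion$.

By a {\bf system of pull-backs} we mean the choice of a graded
$\mathcal{O}_{X}$-module $\mathcal{F}_{X}$ with
$\Omega_{X}^{\bullet}/torsion \subset \mathcal{F}_{X} \subset \alpha_{X}^{\bullet}$
for every $X$, and of a graded morphism
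$f^{\sharp} : f^{*}\mathcal{F}_{Y} \to \mathcal{F}_{X}$ extending the usual
pull-back for every $f : X \to Y$. The system is {\bf functorial} if
$f^{\sharp}(g^{\sharp}(\alpha)) = (g\circ f)^{\sharp}(\alpha)$ for all $f$, $g$
and $\alpha$. The statement in [B.18] asks for a functorial system with
$\mathcal{F}_{X} = \alpha_{X}^{\bullet}$.

\begin{thm}\label{universal}
The sheaves $\check{\alpha}_{X}^{\bullet}$ are coherent, and
$\check{\alpha}_{X}^{\bullet} = \alpha_{X}^{\bullet}$ when $X$ is locally
irreducible. With the morphisms $\hat{f}^{*}$ they form a functorial system of
pull-backs on the category of all reduced complex spaces. Every functorial system
is a restriction of this one.
\end{thm}

The last assertion holds for each section separately.

\begin{prop}\label{necessary}
Consider any system of pull-backs, and a local section $\alpha$ of
$\mathcal{F}_{Z}$, of degree $p$, such that
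$f^{\sharp}(g^{\sharp}(\alpha)) = (g\circ f)^{\sharp}(\alpha)$ for all $f$ and
$g$. Then $\alpha$ is single-valued along every holomorphic map $h : X \to Z$ with
values in its domain, and $h^{\sharp}(\alpha) = \hat{h}^{*}(\alpha)$.
\end{prop}

\parag{Proof} Near a generic point of $X$, take a local Nash desingularization
$\tau : \tilde{Z} \to Z$ and lifts $s_{1}, \dots, s_{k} : U \to \tilde{Z}$ of $h$
as in step 3 above. Let $j : U \to X$ be the inclusion. On $Z_{\reg}$ the section
$\alpha$ is an ordinary holomorphic form. So the holomorphic forms
$\tau^{\sharp}(\alpha)$ and $\tilde{\alpha}$ agree on $\tau^{-1}(Z_{\reg})$, hence
on $\tilde{Z}$. As $U$ and $\tilde{Z}$ are smooth, $j^{\sharp}$ and
$s_{i}^{\sharp}$ are the usual pull-backs. For each $i$ we obtain
$$ h^{\sharp}(\alpha)_{\vert U} = (h\circ j)^{\sharp}(\alpha)
= (\tau\circ s_{i})^{\sharp}(\alpha) = s_{i}^{*}(\tilde{\alpha}). $$
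By $(6)$, all the limits $\ell_{i}(v)$ are equal to $h^{\sharp}(\alpha)(v)$.
$\hfill\blacksquare$

\parag{Proof of theorem \ref{universal}} By theorem \ref{main} ii), the pull-backs
preserve the sheaves $\check{\alpha}^{\bullet}$ and satisfy $(1)$ on them. The
equality on locally irreducible spaces is the case $k = 1$ of proposition
\ref{limits}. Maximality is proposition \ref{necessary}.

Coherence is local, so let $\tau : \tilde{X} \to X$ be a Nash desingularization.
Let $P$ be the reduced fibre product $\tilde{X}\times_{X}\tilde{X}$, with
projections $q_{1}, q_{2}$, and let $r := \tau\circ q_{1} = \tau\circ q_{2}$. This
map is proper, so
$$ \delta : \alpha_{X}^{p} \to r_{*}(\Omega_{P}^{p}/torsion), \qquad
\delta(\alpha) := q_{1}^{*}(\tilde{\alpha}) - q_{2}^{*}(\tilde{\alpha}) $$
is a morphism of coherent sheaves. We check that its kernel is
$\check{\alpha}_{X}^{p}$.

We have $\tilde{\alpha} = \hat{\tau}^{*}(\alpha)$. So for a section of
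$\check{\alpha}_{X}^{p}$ both terms of $\delta(\alpha)$ are equal to
$\hat{r}^{*}(\alpha)$, by $(1)$. Conversely, assume that $\delta(\alpha) = 0$, and
let $s, s'$ be two lifts of the same map from a manifold $U$ to $X$. Pulling back
$\delta(\alpha)$ by $(s,s') : U \to P$ gives
$s^{*}(\tilde{\alpha}) = s'^{*}(\tilde{\alpha})$. By $(6)$, $\alpha$ is
single-valued along every map. $\hfill\blacksquare$

\parag{Remark} The equation $\delta(\alpha) = 0$ is the descent condition of the
theory of $h$-differential forms ([H-J.14], [J.14]). In that language, theorem
\ref{main} shows that on a locally irreducible space every section of
$\alpha_{X}^{\bullet}$ is an $h$-differential form, and that all its pull-backs
are again locally bounded.

\section{Two examples}

\subsection{The case $Z := \{(x,y) \in \C^{2} \ / \ y^{2} = x^{2}(x+1)\}$}

The normalization $\nu : \C \to Z$ of this irreducible curve is
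$\nu(t) = (t^{2}-1,\, t(t^{2}-1))$. The function $\alpha := y/x$ is a section of
$\alpha_{Z}^{0}$, since $\alpha\circ\nu = t$. Let $j_{+}$ and $j_{-}$ send a
one-point space to $1$ and to $-1$ in $\C$. Then $\nu\circ j_{+} = \nu\circ j_{-}$.

In any system of pull-backs for the sheaves $\alpha^{\bullet}$, the holomorphic
function $\nu^{\sharp}(\alpha)$ is equal to $t$ for $t \neq \pm 1$, hence
everywhere. The composition law would give
$$ 1 = j_{+}^{\sharp}(\nu^{\sharp}(\alpha)) = (\nu\circ j_{+})^{\sharp}(\alpha)
= (\nu\circ j_{-})^{\sharp}(\alpha) = j_{-}^{\sharp}(\nu^{\sharp}(\alpha)) = -1 .$$
So no such system is functorial. The form
$\alpha\,dz_{1}\wedge\dots\wedge dz_{p}$ on $Z\times\C^{p}$ gives the same
contradiction in degree $p$.

\subsection{The case $Y := \{(x,y,z,t) \in \C^{4} \ / \ xy = z^{2}t\}$}

This hypersurface is singular only along the $t$-axis $L$, so it is normal. As in
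[B.20], consider $\omega := x\,dy/z$ and $\omega' := y\,dx/z$. As functions of a
tangent vector they satisfy
$$ \omega + \omega' = 2t\,dz + z\,dt, \qquad \omega\,\omega' = t\,dx\,dy . $$
So they are locally bounded, and define sections of $\alpha_{Y}^{1}$. Both right
sides vanish on the vectors tangent to $L$. Hence $\omega$ tends to $0$ at these
vectors, and its pull-back to $L$ is $0$.

On the other hand, fix $t \neq 0$. The vector $(0, 2\varepsilon t, 1, 0)$ is
tangent to $Y$ at the smooth point
$(\varepsilon, \varepsilon^{3}t, \varepsilon^{2}, t)$, and $\omega$ takes the value
$2t$ on it. Exchanging $x$ and $y$ gives a tangent vector on which $\omega$
vanishes. When $\varepsilon \to 0$, both vectors tend to $\partial/\partial z$ at
$(0,0,0,t)$. So, even on a normal space, a section of $\alpha_{Y}^{1}$ need not
extend continuously to the closure of $T^{1}Y_{\reg}$. The limits in proposition
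\ref{limits} exist because they are taken at vectors $df(v)$ with $x$ generic.

\bigskip

\parag{References}

\begin{itemize}

\item{[B.18]} Barlet, D. {\it The sheaf $\alpha_{X}^{\bullet}$}, J. Singul. 18
(2018), p. 50-83; preprint arXiv:1707.07962 (July 2017). Section numbers refer to
the preprint.

\item{[B.20]} Barlet, D. {\it New singularity invariants: the sheaf
$\beta_{X}^{\bullet}$}, arXiv:2003.02612. Section 1 is the erratum to [B.18].

\item{[B-M.17]} Barlet, D. and Magn\'usson, J. {\it On the nearly smooth complex
spaces}, arXiv:1710.08105.

\item{[Bi-Mi.97]} Bierstone, E. and Milman, P. {\it Canonical desingularization
in characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. 128 (1997), p. 207-302.

\item{[C.89]} Chirka, E. M. {\it Complex analytic sets}, Kluwer (1989).

\item{[F.70]} Ferrari, A. {\it Cohomology and holomorphic differential forms on
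complex analytic spaces}, Ann. Scuola Norm. Sup. Pisa (3) 24 (1970), p. 65-77.

\item{[G-R.84]} Grauert, H. and Remmert, R. {\it Coherent analytic sheaves},
Grundlehren 265, Springer (1984).

\item{[H.64]} Hironaka, H. {\it Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964),
p. 109-326.

\item{[H-J.14]} Huber, A. and J\"order, C. {\it Differential forms in the
h-topology}, Algebr. Geom. 1 (2014); arXiv:1305.7361.

\item{[J.14]} J\"order, C. {\it On the Poincar\'e Lemma for reflexive differential
forms}, arXiv:1401.7495.

\item{[Ka.25]} Kaddar, M. {\it Sur certains faisceaux de formes m\'eromorphes sur
un espace complexe r\'eduit}, arXiv:2501.09829.

\item{[Ke.13]} Kebekus, S. {\it Pull-back morphisms for reflexive differential
forms}, Adv. Math. 245 (2013); arXiv:1210.3255.

\item{[K-S.21]} Kebekus, S. and Schnell, C. {\it Extending holomorphic forms from
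the regular locus of a complex space to a resolution of singularities}, J. Amer.
Math. Soc. 34 (2021); arXiv:1811.03644.

\item{[S-V.10]} Shartser, L. and Valette, G. {\it De Rham theorem for $L^{\infty}$
forms and homology on singular spaces}, arXiv:1002.4143.

\item{[W.65]} Whitney, H. {\it Tangents to an analytic variety}, Ann. of Math. 81
(1965), p. 496-549.

\end{itemize}

\end{document}
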